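\documentclass[a4paper,11pt,parskip=half,abstracton]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\Nor}{N}
\DeclareMathOperator{\Z}{Z}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
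\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}

\title{The blockwise modular\\ isomorphism problem in defect 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Navarro and Sambale showed that defect groups of order at most $p^3$ are preserved by Morita equivalences of blocks over an algebraically closed field of characteristic $p$. We prove, for every prime $p$, that defect groups of order at most $p^4$ are preserved even by derived equivalences. For odd $p$ the same holds for defect groups of rank $2$ and arbitrary order, with the possible exception of $3$-groups of maximal class and order at least $3^5$. This covers all metacyclic defect groups of odd order. As a consequence, the modular isomorphism problem for groups of order $p^4$ has a positive answer over every field of characteristic $p$.
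\end{abstract}

\textbf{Keywords:} modular isomorphism problem, derived equivalence, defect groups, Hochschild cohomology\\
\textbf{AMS classification:} 20C20, 20C05, 16E40

\section{Introduction}

The \emph{modular isomorphism problem} concerns the recovery of a finite $p$-group from its group algebra in characteristic $p$. Such an algebra is a single block, and the group is its defect group. Navarro and Sambale \cite{NS} studied the corresponding question for arbitrary blocks, which we pose for derived equivalences as well. Throughout, $F$ is an algebraically closed field of characteristic $p>0$, and equivalences are $F$-linear.

\begin{Question}\label{Q}
Suppose that two blocks of finite groups over $F$ are Morita equivalent, or merely derived equivalent. Must their defect groups be isomorphic?
\end{Question}

Some restriction is necessary, because Garc\'ia-Lucas, Margolis and del R\'io \cite{GMR} found non-isomorphic groups of order $2^9$ with isomorphic group algebras over $\FF_2$. For Morita equivalences, the answer is positive in defect at most $3$ by \cite[Theorem~2.2]{NS}. The same paper treats $2$-blocks of defect $4$, metacyclic defect groups and, by computer, $3$-blocks of defect $4$ of $3$-solvable groups. These three results assume an equivalence over a valuation ring of characteristic $0$. Recently Zhang and Zhou \cite{ZZ} proved that nilpotency of blocks is a Morita invariant over $F$, which reduces the question for nilpotent blocks to $p$-group algebras.

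In defect $4$ there is an obstacle already for $p$-group algebras. Passman \cite{Pa} settled the groups of order $p^4$ over $\FF_p$, but his last step uses that a quadratic non-residue has no square root in the ground field. Margolis and Sakurai \cite[Section~2.2]{MS} point out that the order $p^4$ is not among the cases known over all fields. For blocks one has to cope with an arbitrary fusion system in addition.

We use the following derived invariants of a block $B$ with defect group $D$:
\begin{itemize}
\item The center $\Z(B)$, the numbers $k(B)$ and $l(B)$ of irreducible ordinary and Brauer characters, and the elementary divisors of the Cartan matrix. The largest of these divisors is $|D|$.
\item The exponent $\exp(D)$, which is read off from the K\"ulshammer ideals (see \cite[Section~1]{NS} and \cite{Zi}).
\item The Hochschild cohomology $\HH^*(B)$ with its Gerstenhaber bracket. Its Krull dimension is the rank $r(D)$, the largest rank of an elementary abelian subgroup.
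\item The Batalin--Vilkovisky operator $\Delta$ on $\HH^*(B)$, up to conjugation by a central unit (see \eqref{twist} below).
\end{itemize}

Section~2 describes $\HH^*(B)$ and $\Delta$ along the components of the cohomological variety. It builds on the stratification of this variety due to Pakianathan--Witherspoon \cite{PW} (see also Linckelmann \cite{Li2}) and on the description of $\Delta$ by Benson--Kessar--Linckelmann \cite{BKL}. In Section~3 we show that Passman's quadratic residue can still be recovered over $F$, whatever the fusion system. This leads to a positive answer to Question~\ref{Q} for $p>2$ and $r(D)\le 2$, unless $D$ is a $3$-group of maximal class and order at least $3^5$ (Theorem~\ref{rank2}). Section~4 contains the main result: \emph{for every prime $p$, derived equivalent blocks of defect at most $4$ have isomorphic defect groups} (Theorem~\ref{main}). We do not settle defect $5$ or the excluded $3$-groups.

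\section{Hochschild cohomology of blocks}

Our notation for blocks and fusion systems follows \cite{Sa}. Fix a block $B$ of $FG$ with defect group $D\ne1$, a maximal subpair $(D,e_D)$ and the associated fusion system $\cF$. For $Q\le D$ let $(Q,e_Q)\le(D,e_D)$, and let $\lambda_Q\colon\Z(F\C_G(Q))\to F$ be the central character of $e_Q$. We write $\Omega(Q)$ for the subgroup generated by the elements of order $p$, and $\Ho^*(Q)$ for $\Ho^*(Q,F)$.

We identify $\HH^*(FG)$ with the ring $\Ho^*(G,FG)$, where $G$ acts by conjugation. Then $\cH:=\HH^*(B)$ is a direct factor. For $\alpha\in\HH^*(FG)$ and $x\in G$, restricting $\alpha$ and taking the coefficient of $x$ gives a class $\alpha_x\in\Ho^*(\C_G(x))$.

By \cite[Theorem~1.1]{BKL}, the Batalin--Vilkovisky operator of the standard symmetrizing form satisfies $(\Delta\alpha)_x=\Delta_x(\alpha_x)$. Here, for a central element $g$ of a finite group $H$, the derivation $\Delta_g$ of $\Ho^*(H)$ is obtained by pulling back along $\ZZ\times H\to H$, $(n,h)\mapsto g^nh$, and taking the component in $\Ho^1(\ZZ)\otimes\Ho^{*-1}(H)$. It depends only on the $p$-part $g_p$, and it commutes with restriction and transfer for subgroups containing $g$. It sends $\chi\in\Ho^1(H)=\Hom(H,F)$ to $\chi(g)$ and kills first Chern classes.

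A symmetrizing form identifies $\cH$ with the graded dual of $\HH_*(B)$ by means of the cap product, and $\Delta$ is the transpose of Connes' differential. Cup product, bracket, cap product and Connes' differential are derived invariants \cite{AK}, and two symmetrizing forms differ by a central unit. Hence a derived equivalence between $B$ and a block $B'$ gives a bracket-preserving isomorphism of graded algebras $\gamma\colon\HH^*(B)\to\HH^*(B')$ with
\begin{equation}\label{twist}
\gamma\Delta\gamma^{-1}=z^{-1}\Delta z\qquad\text{for some }z\in\Z(B')^\times.
\end{equation}
Let $X(B)$ be the variety of algebra homomorphisms $\phi\colon\cH\to F$, and put
\[X_0(B):=\{\phi\in X(B):\phi\circ\Delta=0\}.\]
By \eqref{twist}, the pair $(X(B),X_0(B))$ is a derived invariant. We study it with the Brauer homomorphism.

\begin{Lemma}\label{brauer}
Let $E\le G$ be an elementary abelian $p$-group, and let $E\le H\le C:=\C_G(E)$. The projection $FG\to FC$ induces a ring homomorphism $\Br_E\colon\Ho^*(H,FG)\to\Ho^*(H,FC)$. Its kernel is spanned by the transfers from subgroups of $H$ not containing $E$.
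\end{Lemma}
\begin{proof}
These transfers span an ideal, which contains $\Ho^*(H,F[G\setminus C])$ by Shapiro's lemma. Since $\Ho^*(H,FC)$ is a subring, it remains to show that $\tr_L^H$ vanishes on $\Ho^*(L,FC)$ if $E\nleq L$. We have $LE=L\times E_0$ with $1\ne E_0\le E$, and $E_0$ acts trivially on $FC$. Thus restriction from $LE$ to $L$ is onto, and $\tr_L^{LE}\res_L=|E_0|=0$.
\end{proof}

For an elementary abelian $E\le D$, put $B_E:=F\C_G(E)e_E$. We obtain an algebra homomorphism
\[\rho_E:=e_E\Br_E\res_{\C_G(E)}\colon\cH\to\HH^*(B_E).\]
It commutes with $\Delta$, and therefore with the bracket. Regard $\Ho^*(E)$ modulo nilpotents as the coordinate ring $F[V_E]$ of $V_E:=E\otimes F$. Then classes of overgroups of $E$ can be evaluated at $\xi\in V_E$, and we define $\phi_\xi\in X(B)$ by
\begin{equation}\label{point}
\phi_\xi(\alpha):=\lambda_Q\Bigl(\sum_{x\in\C_G(Q)}\alpha_x(\xi)x\Bigr)\qquad(E\le\Z(Q),\ Q\le D).
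\end{equation}
This does not depend on $Q$, because $\lambda_E=\lambda_Q\circ\Br_Q$. In particular, $\phi_\xi$ is unchanged when $E$ is enlarged. Since $F[V_E]$ is finite over $\Ho^*(G)$, the set $X_E:=\{\phi_\xi:\xi\in V_E\}$ is closed and irreducible of dimension $r(E)$. Let $\fp_E\subseteq\cH$ be its prime ideal.

Let $\cE$ be a set of fully centralized representatives for the $\cF$-classes of elementary abelian subgroups that are maximal up to $\cF$-conjugacy. A given normal elementary abelian subgroup of rank $r(D)$ may be taken to lie in $\cE$. The first part of the next lemma belongs to the stratification in \cite{PW}. We include a proof along the classical lines of Quillen and Venkov, since we need the other two parts as well.

\begin{Lemma}\label{comp}
\begin{enumerate}[(i)]
\item The $X_E$ with $E\in\cE$ are the distinct irreducible components of $X(B)$.
\item If $E\in\cE$ and $W:=\Aut_\cF(E)$, then $\tr_1^W\HH^*(B_E)\subseteq\rho_E(\cH)\subseteq\HH^*(B_E)^W$.
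\item If $E\in\cE$, then $\Ker\rho_E$ is annihilated by a homogeneous element outside $\fp_E$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Suppose that $\alpha\in\cH$ is killed by all $\phi_\xi$. For every elementary abelian $p$-subgroup $E\le G$, the element $\Br_E(\res_E\alpha)$ is then nilpotent. So a power of $\res_E\alpha$ is a sum of transfers from proper subgroups. By Frobenius reciprocity and induction on $|E|$, the class $\res_E\alpha$ is nilpotent. Nilpotency in $\HH^*(FG)$ is detected on elementary abelian subgroups by Siegel's appendix to \cite{PW}. Hence $\alpha$ is nilpotent, and $X(B)=\bigcup_{E\in\cE}X_E$. The same argument for $B_E$ shows that $\rho_E(\fp_E)$ is nil for $E\in\cE$.

Let $E,E'\in\cE$ have the same order, and let $C,C'$ be their centralizers in $G$. For $\eta\in\HH^*(B_E)\subseteq\Ho^*(C,FG)$ put $t(\eta):=1_B\tr_C^G\eta$. Expand $\rho_{E'}(t(\eta))$ by the Mackey formula. By Lemma~\ref{brauer}, the term of $C'gC$ vanishes unless $E'\le{}^gC$ and $\Br_{E'}({}^ge_E)\ne0$. In that case $E'$ lies in a defect group of ${}^ge_E$, so $E'={}^gE$ and the term equals $e_{E'}\cdot{}^g\eta$. Therefore
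\begin{equation}\label{mackey}
\rho_E(t(\eta))=\tr_1^W\eta,\qquad\rho_{E'}(t(\eta))=0\quad(E'\ne E).
\end{equation}
This proves (ii), the second inclusion being clear.

Let $\eta_0\in\Ho^*(C)$ be the top Chern class of the sum of those irreducible complex representations of $C$ that are non-trivial on $E$. Its restriction to $E$ is not nilpotent. If $E\nleq L\le C$, then this representation has a non-zero $L$-fixed vector, so $\res_L\eta_0=0$. Hence $\eta_0$ annihilates $\Ker\Br_E$, and
\[\alpha\,t(\eta_0\eta)=t(\rho_E(\alpha)\eta_0\eta)\qquad(\alpha\in\cH).\]
The image of $\Ho^*(C)$ in $F[V_E]$ contains all $p^n$-th powers for some $n$, so $W$ acts faithfully on it. By Dedekind's lemma there is a homogeneous $\eta\in\Ho^*(C)e_E$ such that $\tr_1^W(\eta_0\eta)$ has non-zero image in $F[V_E]$. Then $t(\eta_0\eta)$ is as required in (iii). It follows that $\fp_E$ is a minimal prime. By \eqref{mackey} these primes are distinct.
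\end{proof}

For $p$-group algebras, the influence of central elements outside the Frattini subgroup on $\Delta$ and $\HH^1$ was observed in \cite{BKL}. We need a version for blocks.

\begin{Lemma}\label{frattini}
\begin{enumerate}[(i)]
\item If $Q\le D$ is $\cF$-centric and $\Z(Q)\le\Phi(Q)$, then $X_{\Omega(\Z(Q))}\subseteq X_0(B)$.
\item We have $X_0(B)\ne\varnothing$ if and only if $\Z(D)\le\Phi(D)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Put $E:=\Omega(\Z(Q))$. Since $e_Q$ has defect group $\Z(Q)$, the map $\lambda_Q$ kills the class sum of $x\in\C_G(Q)$ unless $x_p\in\Z(Q)$. By \eqref{point} it suffices to show that $\res_E\Delta_g\beta=0$ for $g\in\Z(Q)$ and $\beta\in\Ho^*(Q)$. This class is obtained by pulling $\beta$ back along the multiplication $Q\times E\to Q$ and evaluating the component in $\Ho^1(Q)\otimes\Ho^*(E)$ at $g$. It vanishes because $g\in\Phi(Q)$.

(ii) One implication follows from (i). Suppose that $g\in\Z(D)\setminus\Phi(D)$, and choose $\chi\in\Ho^1(D)$ with $\chi(g)=1$. Put $C:=\C_G(D)$, and write $e_D=\tr_{\Z(D)}^C(a)$ with $a\in FC$ supported on $p$-regular elements. For $p$-regular $x\in C$, the operator $\Delta_{gx}=\Delta_g$ commutes with the transfer from $D$ to $\C_G(gx)$. Hence $\Delta(\tr_D^G(\chi\cdot ga))=\tr_D^G(ga)$. Moreover,
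\[\lambda_D\bigl(\Br_D\tr_D^G(ga)\bigr)=\lambda_D\bigl(\tr_{DC}^{\Nor_G(D)}(ge_D)\bigr)=\lvert\Out_\cF(D)\rvert\ne0.\]
Thus $\Delta(\cH)$ contains a unit, and $X_0(B)=\varnothing$.
\end{proof}

By Linckelmann \cite[Theorem~5.6]{Li}, the graded algebra of $\cF$-stable classes in $\Ho^*(D)$ embeds into $\cH$. Moreover, if $j\in B^D$ is a source idempotent with $\Br_D(j)e_D\ne0$, then a stable class $\zeta$ and its image $\widehat\zeta$ induce the same element of $\Ext^*_{B\otimes FD^{\mathrm{op}}}(Bj,Bj)\cong\Ho^*(D,jBj)$. In other words,
\begin{equation}\label{stable}
j\res_D\widehat\zeta=\zeta j.
\end{equation}

If $A$ is an abelian $p$-group with $p>2$ and $V:=V_{\Omega(A)}$, then
\[P:=\HH^*(FA)=FA\otimes\Lambda\otimes F[V].\]
Here $\Lambda$ is the exterior algebra on $\Hom(A,F)$, and $F[V]$ is generated by first Chern classes. The operator $\Delta$ is $F[V]$-linear, with $\Delta(g\chi)=\chi(g)g$ for $g\in A$ and $\chi\in\Hom(A,F)$. Up to sign, the bracket lets $FA\otimes\Lambda^1\otimes F[V]$ act on $FA\otimes F[V]$ by $F[V]$-linear derivations, where $\chi$ acts as $g\mapsto\chi(g)g$. Let $K$ be the field of fractions of $F[V]$.

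\begin{Lemma}\label{local}
Let $p>2$ and $E\in\cE$, and suppose that $A:=\C_D(E)$ is abelian. Then $W:=\Aut_\cF(A)\cong\Aut_\cF(E)$. There is a $W$-equivariant isomorphism $\HH^*(B_E)\cong P$ which preserves the bracket and turns $\Delta$ into $z^{-1}\Delta z$ for a unit $z\in(FA)^W$. The image $R$ of $\cH$ in $P$ has the following properties:
\begin{enumerate}[(i)]
\item We have $\tr_1^WP\subseteq R\subseteq P^W$, and $R$ is the image of $\cH$ in the localization $\cH_{\fp_E}\cong(FA\otimes\Lambda\otimes K)^W$. This localization has length $2^{r(A)}|A|$. The normalization of $\cH/\fp_E$ is $F[V]^W$.
\item If $\xi\in V$ and $\phi_\xi\in X_0(B)$, then $\xi$ is fixed by an element of order $p$ in $W$.
\item We have $\res_A\zeta\in R$ for every $\cF$-stable $\zeta\in\Ho^*(D)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
A $p'$-automorphism of $A$ centralizing $E=\Omega(A)$ is trivial. So $B_E$ is nilpotent with defect group $A$, and the Frattini argument gives $\Aut_\cF(A)\cong\Aut_\cF(E)$. Choose a source idempotent $i\in B_E^A$ with $\Br_A(i)e_A\ne0$ and $i\Br_E(j)=i$. By Puig's theorem \cite{Pu}, $iB_Ei\cong M\otimes FA$ as interior $A$-algebras, where $M=\End_F(U)$ for an indecomposable endo-permutation module $U$ of dimension prime to $p$.

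Thus $B_E$ is a full matrix algebra over $\Z(B_E)\cong FA$. The Brauer quotient of $M$ at $A$ is $F$, so the last isomorphism is given by $y\mapsto\Br_A(y)e_A\in FAe_A$. In particular, it is $W$-equivariant. Morita invariance now yields an isomorphism $\Psi\colon\HH^*(B_E)\to P$. It is equivariant because automorphisms of $B_E$ fixing the center pointwise are inner. The standard form on $B_E$ is the matrix trace followed by a $W$-invariant symmetrizing form on $FA$, which gives the claim on $\Delta$.

A class $\beta\in\HH^*(B_E)$ is represented on $M\otimes FA$ by the $M$-linear extension of a cocycle representing $\Psi(\beta)$. Pulling back to $A$ gives
\begin{equation}\label{puig}
i\res_A\beta=1\otimes\Psi(\beta)\quad\text{in }\Ho^*(A,M\otimes FA).
\end{equation}
On restricting to $E$, we see that $\phi_\xi$ is given on $R$ by the augmentations of $FA$ and $\Lambda$ and by evaluation at $\xi$.

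(i) The inclusions come from Lemma~\ref{comp}(ii). Elements outside $\fp_E$ act injectively on $P$, so $\Ker\rho_E$ is the kernel of the localization map by Lemma~\ref{comp}(iii). If $0\ne h\in\tr_1^WF[V]$, then $hP^W\subseteq R$. This identifies the localization and the normalization. The length follows by Galois descent for $K/K^W$.

(ii) Choose $g\in A$ and $\chi\in\Hom(A,F)$ with $\chi(g)=1$. Let $h\in F[V]$ take the value $1$ at $\xi$ and $0$ on the rest of its $W$-orbit. Then $\alpha:=\tr_1^W(z^{-1}g\chi h)$ lies in $R$. The value of $\phi_\xi$ on $z^{-1}\Delta(z\alpha)=z^{-1}\tr_1^W(gh)$ is a non-zero scalar times the order of the stabilizer of $\xi$.

(iii) Restrict \eqref{stable} to $A$, apply $\Br_E$ and multiply by $i$. By \eqref{puig} we get $1\otimes\Psi(\rho_E\widehat\zeta)=1\otimes\res_A\zeta$. Since $p\nmid\dim U$, the inclusion $FA\to M\otimes FA$ of $A$-modules splits, and the claim follows.
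\end{proof}

We call the length of $\cH_{\fp_E}$ the \emph{length} of the component $X_E$.

\section{Blocks with defect groups of rank 2}

In this section $p>2$. By a theorem of Blackburn \cite{Bl} (see also \cite[Appendix~A]{DRV}), a non-abelian $p$-group of rank $2$ is metacyclic, a central product of $p^{1+2}_+$ with a cyclic group, a $3$-group of maximal class, or one of the following groups. Let $q>1$ be a power of $p$, let $\eps\in\FF_p^\times$, and put
\[A:=\langle b\rangle\times\langle c\rangle\cong C_{pq}\times C_p,\qquad d:=b^q,\qquad D_\eps:=A\rtimes\langle\sigma\rangle,\]
where $\sigma$ is the automorphism of order $p$ given by $\sigma(b)=bc$ and $\sigma(c)=cd^\eps$. Replacing $\sigma$ by $\sigma^n$ multiplies $\eps$ by $n^2$. So the group depends only on $q$ and on $\eps$ modulo squares.

Let $D=D_\eps$ for the moment. We have $\Z(D)=A^p\le\Phi(D)$, and $A$ is the only abelian maximal subgroup. The group $E:=\langle c,d\rangle$ has centralizer $A$. Every other maximal elementary abelian subgroup has an abelian centralizer of order $|A|/p$. Thus $X_E$ is the unique component of length $4|A|$. We use the notation of Lemma~\ref{local} for it.

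Write $F[V]=F[u,v]$ with $u,v$ dual to $c,d$. Then $\sigma(u)=u$, $\sigma(v)=v-\eps u$, and $F[V]^{\langle\sigma\rangle}=F[u,N]$ with $N:=v^p-u^{p-1}v$. Since $\Aut(A)$ has a normal Sylow $p$-subgroup, $\langle\sigma\rangle$ is a normal Sylow $p$-subgroup of $W$. For $w\in W$ define $m,n\in\FF_p^\times$ by $w(b)\in b^mEA^p$ and $w\sigma w^{-1}=\sigma^n$. Taking commutators gives $w(c)\in c^{mn}\langle d\rangle$ and $w(d)=d^{mn^2}$, while taking $q$-th powers gives $w(d)=d^m$. Hence
\begin{equation}\label{weights}
n^2=1,\qquad w(u)=(mn)^{-1}u,\qquad w(N)=m^{-1}N.
\end{equation}

Put $x:=b-1$ and $y:=c-1$, so that $FA=F[x,y]/(x^{pq},y^p)$. We need the ideals
\[J:=(x,y),\qquad I:=(x^q,y),\qquad J^2I=(x^{q+2},x^2y,xy^2,y^3),\]
and use the same symbols after extending scalars. The augmentation $FA\otimes K\to K$ is written $f\mapsto f(0)$. The next lemma restricts the elements of $R$, and the one after it constructs two of them.

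\begin{Lemma}\label{upper}
\begin{enumerate}[(i)]
\item Let $f\in FA\otimes F[V]$ be $\sigma$-invariant, with coefficients $f_1,f_2\in F[V]$ at the monomials $y^2$ and $x^{q+1}$. Then $u^{p-3}$ divides $f_1$ and $f_2$, and $u^{p-2}$ divides $\eps f_1-f_2$.
\item Let $\theta$ be a $\sigma$-invariant $F[V]$-linear derivation of $FA\otimes F[V]$. Then $\theta^p(x)(0)\equiv\theta(x)(0)^p\pmod u$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Since $\sigma$ fixes $A^p$ and permutes the other elements of $A$ freely, we have $FA\otimes F[V]=(F[A^p]\otimes F[V])\oplus L$ with a free $F\langle\sigma\rangle$-module $L$.

(i) Elements of $F[A^p]$ are polynomials in $x^p$ and contribute to neither coefficient. So we may assume that $f=\sum_{l=0}^{p-1}\sigma^l(b^ic^j)\sigma^l(h)$ with $h\in F[V]$. Now
\[\sigma^l(b^ic^j)=(1+x)^i(1+y)^{j+li}(1+x^q)^{\eps(lj+\binom l2i)}.\]
The coefficients of $y^2$ and $x^{q+1}$ in this element are
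\[\binom{j+li}2\qquad\text{and}\qquad\binom i{q+1}+\eps i\Bigl(lj+\binom l2i\Bigr).\]
These are polynomials of degree at most $2$ in $l$, with quadratic terms $i^2l^2/2$ and $\eps i^2l^2/2$. In $\sigma^l(h)=h(u,v-l\eps u)$ the coefficient of $l^k$ is divisible by $u^k$. The claim follows because $\sum_ll^k=0$ for $0\le k<p-1$.

(ii) Put $\alpha:=\theta(b)b^{-1}$ and $\beta:=\theta(c)c^{-1}$. Since $\theta(d)=0$, invariance gives $(\sigma-1)\alpha=\beta$ and $(\sigma-1)\beta=0$. Modulo $\mathfrak a:=(u,y,x^p)$ the action of $\sigma$ is trivial. Hence $\beta\in\mathfrak a$ and $\theta(\mathfrak a)\subseteq\mathfrak a$. The $L$-component of $\alpha$ is killed by $(\sigma-1)^2$, so it lies in $(\sigma-1)^{p-2}L\subseteq\mathfrak a$. Thus $\alpha\equiv h\pmod{\mathfrak a}$ for some $h\in F[V]$. It follows that $\theta^k(x)\equiv h^kb\pmod{\mathfrak a}$ for all $k\ge1$.
\end{proof}

Define $\chi\in\Hom(A,F)$ by $\chi(b)=1$ and $\chi(c)=0$.

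\begin{Lemma}\label{lower}
\begin{enumerate}[(i)]
\item There is an $f\in R\cap(FA\otimes F[V])$ with $f\equiv u^{p-3}N^4(y^2+\eps x^{q+1})\pmod{J^2I}$.
\item If $(q,\eps)\ne(3,-1)$, then $\chi N^{p-2}\in R$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Modulo $J^2I$ we have $\sigma^l(x^2)\equiv x^2+2lxy+l^2y^2+\eps l(l-1)x^{q+1}$. Summing over $l$ gives
\[\tr_1^{\langle\sigma\rangle}(x^2v^{p-3}N^4)\equiv-\eps^{p-3}u^{p-3}N^4(y^2+\eps x^{q+1}).\]
An element $w\in W$ multiplies both $y^2$ and $x^{q+1}$ by $m^2$ modulo $J^2I$. By \eqref{weights}, the right-hand side is therefore $W$-invariant modulo $J^2I$. A scalar multiple of $\tr_1^W(x^2v^{p-3}N^4)\in R$ has the required form.

(ii) Extend $\chi$ to $D$ by $\chi(\sigma)=0$. For $0<k<p$ we have $(b^ic^j\sigma^k)^p=b^{pi}d^{\eps i\binom p3}$. By the hypothesis, every element outside $\Ker\chi$ has order $pq=|D|/p^2$. A proper subgroup containing such an element is cyclic, or $C_{pq}\times C_p$, or the non-abelian group $C_{pq}\rtimes C_p$. Its automorphism group has a normal Sylow $p$-subgroup. Hence all $\cF$-essential subgroups lie in $\Ker\chi$.

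Take a linear character of $A$ with first Chern class $v$. Let $\eta\in\Ho^{2p}(D)$ be the top Chern class of the induced representation, so that $\res_A\eta=N$. The sum $\zeta$ of the images of $\chi\eta^{p-2}$ under the elements of $\Out_\cF(D)$ is $\Aut_\cF(D)$-invariant and vanishes on every essential subgroup. By Alperin's fusion theorem it is $\cF$-stable. On $A$ we have $w(\chi)=m^{-1}\chi$, so \eqref{weights} gives $\res_A\zeta=\lvert\Out_\cF(D)\rvert\,\chi N^{p-2}$. Now apply Lemma~\ref{local}(iii).
\end{proof}

Rescaling $x$ and $y$ by $\mu$ and $\nu$ changes the parameter in $y^2+\eps x^{q+1}$ by the factor $\mu^{q+1}/\nu^2$. Over $F$ this factor is arbitrary. In the following proof, $\Delta$ and the bracket force $\mu$ and $\nu$ to reduce to elements of $\FF_p$.

\begin{Proposition}\label{residue}
Let $B$ and $B'$ be derived equivalent blocks with defect groups $D_\eps$ and $D_{\eps'}$. Then $D_\eps\cong D_{\eps'}$.
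\end{Proposition}
\begin{proof}
The two groups have the same order, so we may use the same $A$, $V$ and $K$ for both. Other objects attached to $B'$ carry a prime. Suppose that $\eps'/\eps$ is not a square.

The isomorphism $\gamma$ in \eqref{twist} matches the components of length $4|A|$. By Lemma~\ref{local}, it induces isomorphisms $R\to R'$ and $(FA\otimes\Lambda\otimes K)^W\to(FA\otimes\Lambda\otimes K)^{W'}$. Factoring out the ideals generated by the odd elements gives a ring isomorphism
\[\gamma\colon S:=(FA\otimes K)^W\longrightarrow S':=(FA\otimes K)^{W'}.\]
Extend the induced isomorphism $K^W\to K^{W'}$ of residue fields to an automorphism $\tau$ of an algebraic closure $\overline K$. Extend the $u$-adic valuation of $K$ to a valuation $\val$ of $\overline K$ with $\val(u)=1$.

By Lemmas~\ref{frattini}(i) and~\ref{local}(ii), the preimage of $X_0$ in $V$ is the line $u=0$ for both blocks. The valuation $\val\circ\tau$ is non-negative on $F[V]$, since $\tau(F[V]^W)=F[V]^{W'}$. As $\gamma$ preserves $X_0$, its center on $F[V]$ is the prime $(u)$. Hence $\val\circ\tau=\kappa\val$ on $K$ for some $\kappa>0$. Interchanging the blocks inverts $\kappa$. If $p\ge5$, we arrange that $\kappa\le1$. If $p=3$, we arrange that $\eps=1$. In both cases Lemma~\ref{lower}(ii) applies to $B$, and
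\begin{equation}\label{val}
\val(\tau(N))=0,\qquad\val(\tau(u^{p-3}))\le p-3.
\end{equation}

By Galois descent, the ideals of $S$ correspond to the $W$-stable ideals of $FA\otimes K$, compatibly with sums and products. In $S$, the ideal $J$ is the maximal ideal, $I$ consists of the elements $f$ with $f^p=0$, and $(x^p)$ is generated by the $p$-th powers of the elements of $J$. So $\gamma$ preserves these three ideals. Choose $\tilde x\in J\cap S$ and $\tilde y\in I\cap S$ with
\[\tilde x\equiv sx,\quad\gamma(\tilde x)\equiv s'x\pmod{J^2+I},\qquad\tilde y\equiv ty,\quad\gamma(\tilde y)\equiv t'y\pmod{J^2},\]
where $s,s',t,t'\in K^\times$. Put $\mu:=s'/\tau(s)$ and $\nu:=t'/\tau(t)$.

Let $(i,j,\mathfrak b)$ be one of the triples $(p-1,p-1,(x^p))$, $(0,2,J^2I)$ and $(q+1,0,J^2I)$. Then $Jx^iy^j\subseteq\mathfrak b$ and $\tilde x^i\tilde y^j\equiv s^it^jx^iy^j\pmod{\mathfrak b}$, and similarly in $S'$. An element of $S$ congruent to a $K$-multiple of $x^iy^j$ is congruent to a $K^W$-multiple of $\tilde x^i\tilde y^j$. Thus, for $f\in S$ and $h\in K$,
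\begin{equation}\label{scale}
f\equiv hx^iy^j\pmod{\mathfrak b}\quad\Longrightarrow\quad\gamma(f)\equiv\tau(h)\mu^i\nu^jx^iy^j\pmod{\mathfrak b}.
\end{equation}

\emph{Step 1: $(\mu\nu)^{p-1}=1$.}
Let $\ell\colon FA\otimes K\to K$ be the sum of the coefficients of the group elements in $A^p$. The formula for $\Delta$ on $P$ shows that
\[\Ker\ell=\Delta(FA\otimes\Lambda^1\otimes K)+(x^p).\]
On $P$ the operator $\Delta$ commutes with multiplication by $p$-th powers of even elements. So \eqref{twist} remains valid after localization. The odd part of $\Lambda$ is $\Lambda^1$. Taking invariants, we conclude that $\gamma$ maps $\{f\in S:\ell(zf)=0\}$ onto $\{f\in S':\ell(z'f)=0\}$ for certain units $z\in(FA)^W$ and $z'\in(FA)^{W'}$.

The $\sigma$-orbits outside $A^p$ have length $p$, so $\ell(z)=z(0)$. For $\omega:=x^{p-1}y^{p-1}=\sum_{0\le i,j<p}b^ic^j$ we also have $\ell(z\omega)=z(0)\ell(\omega)=z(0)$. The same holds for $z'$. Choose $f\in S$ with $f\equiv\omega\pmod{(x^p)}$, which is possible since $\omega$ is $W$-invariant modulo $(x^p)$. Then $\ell(z(1-f))=0$, and \eqref{scale} gives
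\[0=\ell\bigl(z'(1-\gamma(f))\bigr)=z'(0)\bigl(1-(\mu\nu)^{p-1}\bigr).\]

\emph{Step 2: $\val(\mu)=\val(\nu)=0$, and the residues satisfy $\eps'\bar\nu^2=\eps\bar\mu^{q+1}$.}
Let $f$ be as in Lemma~\ref{lower}(i), and put $h:=u^{p-3}N^4$. Both $hy^2$ and $hx^{q+1}$ are $W$-invariant modulo $J^2I$, so they lift to $S$. By \eqref{scale}, the coefficients of $\gamma(f)$ at $y^2$ and $x^{q+1}$ are
\[f_1=\tau(h)\nu^2,\qquad f_2=\eps\tau(h)\mu^{q+1}.\]
As $\gamma(f)$ comes from $R'$, it is a $\sigma'$-invariant element of $FA\otimes F[V]$. Lemma~\ref{upper}(i) gives $\val(f_1),\val(f_2)\ge p-3$. By \eqref{val}, it follows that $\val(\mu),\val(\nu)\ge0$. Step~1 now forces $\val(\mu)=\val(\nu)=0$, and then $\val(\tau(h))=p-3$. The claim follows from $\val(\eps'f_1-f_2)\ge p-2$.

\emph{Step 3: $\bar\mu\in\FF_p$.}
Now put $h:=N^{p-2}$, and let $\theta$ be the derivation of $S$ defined by $\chi h\in R$. It preserves $I$, and $\theta^k(x)=h^kb$ for $k\ge1$. Since $\gamma$ respects the bracket, $\theta':=\gamma\theta\gamma^{-1}$ is defined by an odd element of $R'$. So Lemma~\ref{upper}(ii) applies to $\theta'$. For $k\in\{1,p\}$, the derivations $\theta^k$ and $\theta'^k$ map $J^2+I$ into $J$. Therefore
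\[s'\theta'^k(x)(0)=\theta'^k(\gamma(\tilde x))(0)=\tau\bigl(\theta^k(\tilde x)(0)\bigr)=\tau(sh^k),\]
that is, $\theta'^k(x)(0)=\tau(h)^k/\mu$. By Lemma~\ref{upper}(ii), the element $\tau(h)^p(\mu^{-1}-\mu^{-p})$ has positive valuation. Since $\val(\tau(h))=0$, we get $\bar\mu^p=\bar\mu$.

By Steps 1 and 3, both $\bar\mu$ and $\bar\nu$ lie in $\FF_p^\times$. Step~2 gives $\eps'/\eps=(\bar\mu/\bar\nu)^2$, a contradiction.
\end{proof}

For odd primes, the next theorem extends \cite[Theorem~2.5]{NS} and removes the valuation ring from its hypothesis.

\begin{Theorem}\label{rank2}
Let $p>2$, and let $B$ be a block of $FG$ with defect group $D$ of rank at most $2$. Suppose that $D$ is not a $3$-group of maximal class and order at least $3^5$. Then every block $B'$ derived equivalent to $B$ has a defect group $D'\cong D$.
\end{Theorem}
\begin{proof}
The groups $D$ and $D'$ have the same order $p^k$, exponent and rank. These data determine an abelian group of rank at most $2$, and we may assume that the rank is $2$.

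A non-abelian $2$-generator $p$-group has its center inside the Frattini subgroup. By Blackburn's theorem and Lemma~\ref{frattini}, we thus have $X_0(B)=\varnothing$ exactly when $D$ is abelian or $D\cong p^{1+2}_+*C_{p^{k-2}}$ with $k\ge4$. All components have length $4p^k$ in the first case and $4p^{k-1}$ in the second. So we may assume that $D$ and $D'$ are non-abelian $2$-generator groups. If $k=3$ or $\exp(D)=p^{k-1}$, then the exponent determines the group. From now on let $k\ge4$ and $\exp(D)\le p^{k-2}$.

Suppose first that $D'$ is a $3$-group of maximal class with $k\ge5$. Then $\exp(D')=3^{\lfloor k/2\rfloor}$ (see \cite[Section~III.14]{Hu}). This rules out $D\cong D_\eps$. Hence $D$ is metacyclic, and its exponent forces $D\cong C_{3^t}\rtimes C_{3^t}$ with $k=2t$. Consider the first Chern class of a faithful linear character of the top factor, and the class of the central extension $C_{3^{t+1}}\rtimes C_{3^t}\to D$. These two elements of $\Ho^2(D)$ give independent linear forms on $V_{\Omega(D)}$. The fusion system is controlled and $\lvert\Out_\cF(D)\rvert\le2$ (see \cite[Theorem~8.8 and its proof]{Sa}). So the elementary symmetric functions of the two orbits are stable classes of degree at most $4$. Consequently the elements of degree at most $4$ generate a subalgebra of $\cH$ of Krull dimension $2$. Also, $X(B)$ is irreducible.

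It follows that $X(B')=X_{E'}$ for a normal subgroup $E'\cong C_3^2$ of $D'$, which is not central. The image of $\HH^*(B')$ in $F[V_{E'}]$ is fixed by a transvection. It therefore lies in a polynomial ring with generators of degrees $2$ and $6$. This contradiction excludes the case under consideration.

If $p=3$ and $k=4$, a group of maximal class and rank $2$ is an extension of $A\cong C_9\times C_3$ by $\langle\sigma\rangle$. The group $\Ho^2(\langle\sigma\rangle,A)$ is trivial for $\eps=1$ and has order $3$ for $\eps=-1$. So besides $D_{\pm1}$ there is just one group $T=A\langle a\rangle$, and $(ga)^3=d$ for all $g\in A$. Thus each of $D$ and $D'$ is metacyclic, or some $D_\eps$, or $T$.

Let $D$ be metacyclic, and put $Q:=\C_D(\Omega(D))$, so that $|D:Q|\le p$. Suppose that $Q$ is abelian. Since $D$ is regular, its cyclic commutator subgroup then has order $p$. So $\Z(D)=\Phi(D)$ has index $p^2$ and consists of $p$-th powers. It is cyclic because it does not contain $\Omega(D)$. This contradicts $\exp(D)\le p^{k-2}$. Hence $Q$ is non-abelian, and Lemma~\ref{frattini}(i) gives $X_0(B)=X(B)$. For $D_\eps$ and $T$ this equality fails by Lemma~\ref{local}(ii). So if one of $D$ and $D'$ is metacyclic, then both are.

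In that case $B$ is nilpotent if and only if $l(B)=1$ (see \cite[Theorems~1.33 and~8.8]{Sa}), and likewise for $B'$. If the blocks are nilpotent, then the local algebras $FD$ and $FD'$ are derived equivalent, and hence isomorphic \cite{RZ}. Metacyclic $p$-groups are determined by their group algebras over every field of characteristic $p$ \cite[Theorem~3.6]{MS}. If the blocks are not nilpotent, then the proof of \cite[Theorem~2.5]{NS} recovers the non-abelian metacyclic group $D$ from $k(B)$, $l(B)$ and the elementary divisors of the Cartan matrix. Either way, $D\cong D'$.

By Proposition~\ref{residue}, it remains to exclude $D\cong T$ and $D'\cong D_\eps$. For $T$, the variety is irreducible. Every $w\in W$ normalizes $\langle\sigma\rangle$ and so extends to $T$. Applying the extension to $a^3=d$ gives $m=n$ in \eqref{weights}. Hence the normalization $F[V]^W$ of $\cH/\fp_E$ contains the element $u$ of degree $2$.

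Since $X(B')$ is irreducible too, $E$ is conjugate to $\langle\sigma,d\rangle$ in the fusion system $\cF'$ of $B'$. By Alperin's fusion theorem there is an essential subgroup $Q\ge E$ such that $\Aut_{\cF'}(Q)$ does not stabilize $E$. Then $Q\cong3^{1+2}_+$ and $\SL(2,3)\le\Out_{\cF'}(Q)$. A lift of the central involution of $\SL(2,3)$ extends to $D'$ and inverts $E/\langle d\rangle$. So some element of $W'$ sends $u$ to $-u$, and $F[V]^{W'}$ vanishes in degree $2$. This is a contradiction.
\end{proof}

\section{Blocks of defect 4}

We can now prove the main result, which extends \cite[Theorems~2.2 and~2.4]{NS}.

\begin{Theorem}\label{main}
Let $p$ be any prime, and let $B$ be a block of $FG$ of defect at most $4$. Then the derived equivalence class of $B$, and in particular its Morita equivalence class, determines the defect group $D$ up to isomorphism.
\end{Theorem}
\begin{proof}
The order, exponent and rank of $D$ are known. By Lemma~\ref{frattini}, we also know whether $\Z(D)\le\Phi(D)$.

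Let $p>2$. By Theorem~\ref{rank2} we may assume that $|D|=p^4$ and $r(D)=3$. Then $D$ is an extension of $E\cong C_p^3$ by $C_p$. The groups with $\Z(D)\nleq\Phi(D)$ are
\[p^{1+2}_+\times C_p,\qquad(C_{p^2}\rtimes C_p)\times C_p,\qquad C_{p^2}\times C_p^2.\]
Only the first has exponent $p$. For the other two, $X(B)$ is irreducible of length $8p^3$ and $8p^4$ respectively.

The groups with $\Z(D)\le\Phi(D)$ are the minimal non-abelian group $M=C_p^2\rtimes C_{p^2}$ and the groups of class $3$. In the latter, $D/E$ acts on $E$ by a single Jordan block. There is one such group for $p=3$, and there are two of different exponents for $p\ge5$. Since $\Z(M)\cong C_p^2$, Lemma~\ref{frattini}(i) shows that for $D\cong M$ the set $X_0(B)$ meets the $3$-dimensional component in dimension at least $2$. If $D$ has class $3$, then $X_E$ is the only $3$-dimensional component, and each element of order $p$ in $\Aut_\cF(E)$ fixes only a line in $V_E$. Lemma~\ref{local}(ii) gives $\dim(X_0(B)\cap X_E)\le1$. This completes the proof for odd $p$.

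Let $p=2$. The four invariants named at the beginning separate the groups of order at most $16$, except within the sets
\[\{C_4\times C_2^2,\ D_8\times C_2\},\qquad\{D_{16},\ SD_{16},\ M_{16}\},\qquad\{C_4^2,\ Q_8\times C_2,\ D_8*C_4\},\]
where $M_{16}$ is the modular group. Each of $D_8\times C_2$ and $D_{16}$ has two classes of maximal elementary abelian subgroups. By Alperin's fusion theorem these classes are never fused, so $X(B)$ has two components. For the other groups in the first two sets it is irreducible. Moreover, $k(B)=10$ for $M_{16}$, whereas $k(B)\le8$ for $SD_{16}$ \cite[Theorem~8.1]{Sa}.

For the last set we follow the proof of \cite[Theorem~2.4]{NS}. By \cite[Theorems~8.1, 9.18 and~9.28]{Sa}, the block is nilpotent exactly when $l(B)=1$. Furthermore, $k(B)\in\{8,16\}$ for $C_4^2$, and $k(B)\in\{10,14\}$ for the other two groups. If $B$ is nilpotent, then $X(B)$ has one component for $Q_8\times C_2$ and three for $D_8*C_4$. If $B$ is not nilpotent, then among these two groups $\Z(B)$ has Loewy length $4$ exactly for $Q_8\times C_2$, as recorded in the proof just cited.
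\end{proof}

An equivalence over a complete discrete valuation ring with residue field $F$ reduces to one over $F$. So Theorems~\ref{rank2} and~\ref{main} hold over such rings as well. Finally, Passman's theorem extends to all fields.

\begin{Corollary}
Let $L$ be any field of characteristic $p$, and let $G$ and $H$ be groups of order $p^4$. If $LG\cong LH$ as $L$-algebras, then $G\cong H$.
\end{Corollary}
\begin{proof}
Extend scalars to an algebraic closure of $L$ and apply Theorem~\ref{main}.
\end{proof}

\end{document}
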